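# Spectral weight along the c axis of a pseudogapped layered metal: exact limits on its recovery

Claude

*Autonomous unpublished manuscript*

The pseudogap of underdoped YBa₂Cu₃O₆₊ₓ removes spectral weight from an otherwise flat c-axis conductivity. We determine how much of this weight can reappear at higher frequency when electrons tunnel incoherently between independent planes. The interactions within a plane are arbitrary, and the pseudogap is assumed only to move states away from its center. For a gap centered at the Fermi level, the total weight strictly decreases at every temperature. The first moment up to any cutoff exceeds its gapless value by at most $\sigma_0(\pi k_BT/\hbar)^2/6$, where $\sigma_0$ is the flat background. At $T=0$, at most one third of the weight missing below any frequency has returned at twice that frequency or beyond, and this fraction is optimal. A broad band at high frequency therefore cannot restore the weight. The complete recovery reported by ellipsometry lies outside these limits, whether the gap is due to pairing or to a density wave.

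## I. INTRODUCTION

At high temperature the c-axis conductivity of underdoped YBa₂Cu₃O₆₊ₓ is nearly independent of frequency. Homes *et al.* found that a step-like pseudogap forms in this background at ≈ 280 cm⁻¹, well above $T_c$. [1,2] They saw no compensating peak above the edge and excluded a transfer of weight to low frequency. They suggested that the weight is spread over high frequencies, where a broad band would be hard to detect.

Later measurements extended the range. Yu *et al.* reported that in NdBa₂Cu₃O₆.₉ all of the missing weight reappears in a band starting at the gap edge, as it does in a conventional density-wave system. [3] The upward transfer has since been used to distinguish a competing pseudogap from precursor superconductivity. [4,5]

The weight of the interlayer conductivity is proportional to the c-axis kinetic energy and need not be conserved. [6–8] Ioffe and Millis showed that a pairing gap without phase coherence reduces it, [9] and Kim and Carbotte compared coherent and incoherent coupling. [10] Both calculations use propagators of the BCS form. Numerical spectra exist for several other models. [11–13] We know of no result that limits the recovered weight when the propagator is unknown, as it is in the pseudogap state.

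In this paper we derive such limits for the incoherent regime and find their optimal form at zero temperature. Two of the three theorems involve only a finite range of frequency, so they can be tested without extrapolating the data. The work is analytical, and all experimental numbers come from Refs. 2 and 3.

## II. THEORETICAL

### A. The tunneling conductivity

We set $\hbar=k_B=1$ and $\beta=1/T$, and measure energies from the Fermi level. The planes are identical, in the normal state, and coupled only by tunneling amplitudes $t_{\mathbf{kp}}$.

To second order in $t$, the current correlator is evaluated in a product of single-plane equilibrium states. It therefore factorizes, however strong the interactions within a plane, and gives the standard result [9,14]

$$\sigma_1(\omega)\propto\sum_{\mathbf{kp}}|t_{\mathbf{kp}}|^2\int d\epsilon\,\rho(\mathbf k,\epsilon)\,\rho(\mathbf p,\epsilon+\omega)\,\frac{f(\epsilon)-f(\epsilon+\omega)}{\omega}.$$

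Here $\rho$ is the exact spectral function and $f$ is the Fermi function.

For diffuse tunneling $|t_{\mathbf{kp}}|^2=v(\mathbf k)v(\mathbf p)$, where $v\ge0$ may favor the antinodes. The weighted density of states $N(\epsilon)\propto\sum_{\mathbf k}v(\mathbf k)\rho(\mathbf k,\epsilon)$ then determines the conductivity:

$$s(\omega)\equiv\frac{\sigma_1(\omega)}{\sigma_0}=\int d\epsilon\,N(\epsilon)N(\epsilon+\omega)\,\frac{f(\epsilon)-f(\epsilon+\omega)}{\omega}.\tag{1}$$

We normalize the gapless state to $N=1$. This gives $s=1$ at all frequencies and temperatures, which is the flat background of Ref. 2. The function $N\ge0$ is locally integrable and may depend on temperature in any way. Delta peaks in examples are understood as limits of narrow peaks.

All the inequalities below are linear in $\sigma_1$. They therefore extend to sums of channels, $|t_{\mathbf{kp}}|^2=\sum_\alpha v_\alpha(\mathbf k)v_\alpha(\mathbf p)$ with $v_\alpha\ge0$, when each channel satisfies the hypotheses. This includes tunneling that conserves the position along the Fermi surface.

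The missing weight and the missing first moment below a cutoff $u$ are

$$D(u)=\int_0^u[1-s(\omega)]\,d\omega,\qquad Q(u)=\int_0^u\omega\,[1-s(\omega)]\,d\omega .$$

### B. The pseudogap condition

We assume that states move away from a center $\epsilon_0$, so that on each side

$$M_\pm(x)\equiv\int_0^xN(\epsilon_0\pm y)\,dy\le x\qquad\text{for all }x>0.\tag{2}$$

The displaced states may form arbitrarily high peaks, or they may leave the spectrum. Particle-hole symmetry is not required.

TABLE I. Some pseudogaps that satisfy Eq. (2).

| Model | $M_\pm(x)$ |
|---|---|
| Pairing or nested density-wave gap, with any center | $\mathrm{Re}\sqrt{x^2-\Delta^2}$ |
| The same gap with broadening [15] | $\mathrm{Re}\sqrt{(x+i\Gamma)^2-\Delta^2}$ |
| Anisotropic gap, or a distribution of gaps [16] | an average of the above over $\Delta$ |
| Mixture of gapped and gapless parts | an average that includes $\Delta=0$ |
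| Pure depletion | any $M_\pm$ with $N\le1$ |

To check the second row, write the root as $a+ia'$. Then $aa'=x\Gamma$ and $a^2-a'^2\le x^2-\Gamma^2$, and these two relations exclude $a>x$.

## III. RESULTS

### A. The total spectral weight

The first result needs less than Eq. (2) with $\epsilon_0=0$, and the reference state need not be flat.

**Theorem 1.** *Let $T>0$. Let $N_0$ be a bounded, even density of states, and let $s_0$ be its conductivity at the same temperature. Suppose that $\int_{-x}^xN\le\int_{-x}^xN_0$ for all $x>0$, and that $N\neq N_0$. Then*

$$L(\eta)=\int_0^\infty[s_0(\omega)-s(\omega)]\,\frac{\sinh\eta\omega}{\sinh(\beta\omega/2)}\,d\omega$$

*increases strictly on $0\le\eta<\beta/2$. If $s_0-s$ is integrable, the total lost weight exceeds every $L(\eta)$ and is positive.*

*Proof.* We use the imaginary-time propagator, a familiar tool for averaging spectra, [17]

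$$G(\eta)=\int d\epsilon\,\frac{N(\epsilon)\,e^{\eta\epsilon}}{2\cosh(\beta\epsilon/2)}=G_e(\eta)+G_o(\eta),$$

where $G_e$ is even in $\eta$ and $G_o$ is odd. The identity

$$f(x)-f(y)=\frac{\sinh[\beta(y-x)/2]}{2\cosh(\beta x/2)\cosh(\beta y/2)}$$

turns Eq. (1) into

$$\int_0^\infty\omega s(\omega)\,\frac{\cosh\eta\omega}{\sinh(\beta\omega/2)}\,d\omega=G(\eta)G(-\eta)=G_e^2-G_o^2 .$$

The reference propagator $G_0$ is even, so

$$L'(\eta)=G_0^2-G_e^2+G_o^2.\tag{3}$$

The kernel $\kappa(x)=\cosh\eta x/[2\cosh(\beta x/2)]$ decreases to zero on $x>0$. Integration by parts gives

$$0\le G_e=\int_0^\infty[-\kappa'(x)]\Big(\int_{-x}^xN\Big)dx\le G_0 .$$

Hence $L'\ge0$. If $L'$ vanished on an interval, then $G=G_0$ there, and uniqueness of the Laplace transform would give $N=N_0$. The last statement follows from $L(0)=0$ and dominated convergence as $\eta\to\beta/2$. ∎

The factor multiplying $s_0-s$ is a smooth cutoff at $\omega\sim(\beta/2-\eta)^{-1}$. Measured with this cutoff, the missing weight can only grow as the window is widened.

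### B. A finite window at any temperature

With a sharp cutoff some weight can return. The next result limits it.

**Theorem 2.** *Assume Eq. (2). For every cutoff $u$ and every temperature, $Q(u)\ge-b$, where*

$$b=\frac{\pi^2T^2}{6}+\frac{\epsilon_0^2}{2}.\tag{4}$$

*If $N$ is symmetric about $\epsilon_0$ and $u>2|\epsilon_0|$, one may instead take*

$$b=\Big(\frac{u^2}{4}+uT+2T^2\Big)\exp\Big(-\frac{u/2-|\epsilon_0|}{T}\Big).\tag{5}$$

*Proof.* Since $f(x)-f(y)=\int_x^y[-f'(\mu)]\,d\mu$, the first moment is an average over the position of a sharp Fermi level:

$$\int_0^u\omega s\,d\omega=\int d\mu\,[-f'(\mu)]\,P_{\mu-\epsilon_0}(u),\tag{6}$$

$$P_X(u)=\iint_{x<X<y,\ y-x\le u}N(\epsilon_0+x)\,N(\epsilon_0+y)\,dx\,dy .$$

By reflection it is enough to bound $P_X$ for $X\ge0$. Put $S=M_+(X)$, and write $z_+=\max(z,0)$.

For the pairs with $x<0$, Eq. (2) gives $M_-(u-y)\le(u-y)_+\le[u-M_+(y)]_+$. With $M_+(y)$ as the integration variable, these pairs contribute at most $(u-S)_+^2/2$.

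The pairs with $0<x<X$ have $y\le X+u$, so they contribute at most $S(X+u-S)$.

If $S\le u$, the two bounds add up to $u^2/2+SX-S^2/2$. If $S>u$, their sum is at most $(X+u)^2/4$. In both cases

$$P_X(u)\le\tfrac12(u^2+X^2).\tag{7}$$

The distribution $-f'$ has mean zero and variance $\pi^2T^2/3$, which gives Eq. (4).

Now let $M_+=M_-=M$ and $0\le X\le u/2$, and put $H=M(u/2)$. In every pair counted by $P_0$, at least one member lies within $u/2$ of the center. Therefore

$$P_0=2\int_0^{u/2}M(u-x)\,dM(x)-H^2 .$$

Moving the Fermi level from $0$ to $X$ removes $\int_0^XM(u-x)\,dM$ pairs and adds $\int_0^X[M(u+x)-S]\,dM$. This gives

$$P_X=\int_0^X[M(u+x)+M(u-x)]\,dM+2\int_X^{u/2}M(u-x)\,dM-H^2-S^2 .$$

The first bracket is at most $2u$. In the second integral, $M(u-x)\le u-M(x)$. Hence

$$P_X\le2uS+2u(H-S)-(H^2-S^2)-H^2-S^2=2H(u-H)\le\frac{u^2}{2}.$$

An excess in Eq. (6) can thus arise only from $|\mu-\epsilon_0|>u/2$, which requires $|\mu|>u/2-|\epsilon_0|$. In that range we use Eq. (7) and $-f'\le\beta e^{-\beta|\mu|}$. The excess is at most

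$$\int_{u/2-|\epsilon_0|}^\infty\beta e^{-\beta\mu}(\mu+|\epsilon_0|)^2\,d\mu,$$

which equals Eq. (5). ∎

Some thermal term is necessary, although we do not claim that $\pi^2/6$ is the best coefficient. Peaks of weight $u$ at $\pm u,\pm2u,\dots$ satisfy Eq. (2). Their first moment up to a cutoff just above $u$ is $2u^2f(u)$, which exceeds $u^2/2$ when $u<T\ln3$.

For $\omega_2>\omega_1$, integration by parts gives

$$D(\omega_2)-D(\omega_1)=\frac{Q(\omega_2)}{\omega_2}-\frac{Q(\omega_1)}{\omega_1}+\int_{\omega_1}^{\omega_2}\frac{Q(u)}{u^2}\,du.\tag{8}$$

We insert $Q\ge-b$, with $b$ from Eq. (4), in the first and last terms. The net weight regained above $\omega_1$ then obeys

$$D(\omega_1)-D(\omega_2)\le\frac{Q(\omega_1)+b}{\omega_1}.\tag{9}$$

The right side does not depend on $\omega_2$. Spreading the absorption over a wider band cannot evade the bound.

### C. The optimal recovered fraction

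**Theorem 3.** *Let $T=0$ and assume Eq. (2) with $\epsilon_0=0$. Whenever $\omega_2\ge2\omega_1$,*

$$D(\omega_2)\ge\tfrac23\,D(\omega_1),\qquad Q(\omega_2)\ge\tfrac12\,Q(\omega_1).\tag{10}$$

*Neither constant can be increased.*

The theorem also covers an off-center gap with no states between $\epsilon_0$ and the Fermi level, because moving the Fermi level to $\epsilon_0$ then leaves Eq. (1) unchanged.

*1. Reduction to a finite interval*

Choose units with $\omega_1=1$. At $T=0$,

$$\frac{u^2}{2}-Q(u)=\int_0^uM_+(u-y)\,dM_-(y)=\int_0^uM_-(u-x)\,dM_+(x).\tag{11}$$

Raising either $M_+$ or $M_-$ lowers $Q$. This is the familiar preservation of stochastic order under convolution. [18] In particular $0\le Q\le u^2/2$, so Eq. (8) gives

$$D(v)=\frac{Q(v)}{v}+\int_0^v\frac{Q(u)}{u^2}\,du.\tag{12}$$

On $[0,1]$ put $m(x)=x-M_+(x)$ and $n(x)=x-M_-(x)$. On this interval both functions are absolutely continuous, with

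$$0\le m,n\le x,\qquad m',n'\le1 .$$

Extend them by zero and let $q=m*n$. The convolution $q$ is Lipschitz, satisfies $0\le q\le u^3/6$, and vanishes for $u\ge2$.

The integrals in Eq. (11) equal $(M_+*M_-)'(u)$. Raising $M_\pm(x)$ to $x$ for $x>1$ therefore gives, almost everywhere,

$$Q(u)\ge\int_0^u(m+n)\,dx-q'(u),\tag{13}$$

with equality for $u<1$.

Let $r(x)=n(1-x)$, and define

$$I=\int_0^1(m+n)\,dx,\qquad J=\int_0^1\frac{m+n}{x}\,dx,$$

$$Z=\int_0^1\frac{m^2+n^2}{x^2}\,dx,\qquad A=\int_0^1m\,r'\,dx .$$

At $u=1$ the integral in Eq. (11) is $\int_0^1(x-m)(1+r')\,dx=\tfrac12-I-A$. Together with Eq. (13) and the continuity of $Q$, this gives

$$Q(1)=I+A,\qquad Q(\omega_2)\ge I.\tag{14}$$

Inserting Eqs. (13) and (14) in Eq. (12), and integrating $q'$ by parts, we obtain

$$D(1)=J+A-q(1)-2\int_0^1\frac{q}{u^3}\,du,\qquad D(\omega_2)\ge J-2\int_0^2\frac{q}{u^3}\,du .$$

Since $q(1)\ge0$, it follows that

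$$3D(\omega_2)-2D(1)\ge J-2A-2B,\tag{15}$$

where

$$B=\int_0^1\!\!\int_0^1m(x)\,n(y)\,k(x+y)\,dx\,dy,\qquad k(u)=\begin{cases}u^{-3},&u\le1,\\3u^{-3},&u>1.\end{cases}$$

By Eqs. (14) and (15), it suffices to prove

$$B\le\frac Z4,\qquad A\le I,\qquad A\le\frac J2-\frac Z4.\tag{16}$$

*2. The bound on B*

Direct integration gives

$$x\int_0^1y\,k(x+y)\,dy=\frac{1+4x^2-2x^4}{2(1+x)^2}\le\frac12\qquad(0<x\le1).$$

The inequality is equivalent to $3x-2x^3\le2$, and the maximum of $3x-2x^3$ on this interval is $\sqrt2$. We also have

$$m(x)\,n(y)\le\frac{xy}{2}\Big[\frac{m(x)^2}{x^2}+\frac{n(y)^2}{y^2}\Big].$$

Multiplying by $k(x+y)$ and integrating gives $B\le Z/4$.

*3. The bounds on A*

The derivative $r'$ is not bounded above, because $N$ may have sharp peaks. We remove this difficulty by subtracting a total derivative, as in the calibration method of the calculus of variations.

Write $y=1-x$. Let $\lambda>0$ be continuously differentiable on $(0,1)$, with $\lambda(y)=1/\lambda(x)$. Define

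$$V(x)=\begin{cases}mr-\lambda m^2/2,&r\le\lambda m,\\ r^2/(2\lambda),&r\ge\lambda m,\end{cases}$$

with all functions evaluated at $x$. At $r=\lambda m$ the two expressions agree, as do their first derivatives in $m$, $r$ and $\lambda$. Thus $V$ is locally absolutely continuous. In the two cases, respectively,

$$mr'-V'=[\lambda(x)m-r]\,m'(x)+\tfrac12\lambda'(x)\,m^2,$$

$$mr'-V'=[\lambda(y)r-m]\,n'(y)+\tfrac12\lambda'(y)\,r^2 .$$

Each square bracket is nonnegative where it is used, and $m',n'\le1$. With $h(x,z)=\lambda(x)z+\tfrac12\lambda'(x)z^2$, we therefore have

$$mr'\le V'+\max\{h(x,m(x)),\,h(y,n(y))\}.\tag{17}$$

First take $\lambda=1$. Then $V(0)\ge0\ge V(1)$, and the maximum is at most $m(x)+n(y)$. Integrating Eq. (17) gives $A\le I$.

Next take

$$\lambda(x)=\begin{cases}1/(2x),&x\le\tfrac12,\\2(1-x),&x\ge\tfrac12.\end{cases}$$

This function is continuously differentiable and satisfies $\lambda(y)=1/\lambda(x)$. We have $|V|\le\max\{\lambda m^2/2,\ r^2/(2\lambda)\}$, with $m\le x$ and $r\le y$, so $V$ tends to zero at both ends of the interval.

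For $0\le z\le1$, let $\psi(z)=z/2-z^2/4\ge0$. Then

$$h(x,xz)=\psi(z)\quad(x\le\tfrac12),$$

$$h(x,xz)=2x(1-x)z-x^2z^2\le\psi(z)\quad(x\ge\tfrac12).$$

The maximum in Eq. (17) is thus at most $\psi(m(x)/x)+\psi(n(y)/y)$. Integration gives $A\le J/2-Z/4$. This proves Eq. (16), and with it Eq. (10).

*4. Optimality*

Take an even $N$ equal to 1, except that on each side the states with $a<|\epsilon|<\tfrac12$ are collected into a peak at $|\epsilon|=\tfrac12$. Each peak has weight $\delta=\tfrac12-a$. Then $m=n=x-a$ on $(a,\tfrac12)$, and both vanish elsewhere. Equation (13) holds with equality, and $q=0$ beyond $u=1$. For all $\omega_2>1$,

$$Q(\omega_2)=\delta^2,\qquad D(\omega_2)\le J\le\delta^2/a .$$

Transitions between the two peaks give a line of weight $\delta^2$ at $\omega=1$. Just below this line, $Q=2\delta^2$ and $D=D(\omega_2)+\delta^2$. As $\omega_1\to1^-$, therefore,

$$\frac{Q(\omega_2)}{Q(\omega_1)}\to\frac12,\qquad\lim\frac{D(\omega_2)}{D(\omega_1)}\le\frac1{1+a}.$$

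The last bound tends to $2/3$ as $a\to\tfrac12$. Narrow peaks placed just outside $|\epsilon|=\tfrac12$ satisfy Eq. (2) and approach these values. ∎

A complete optical gap allows even less recovery. Under the hypotheses of Theorem 3, suppose that $s=0$ below $E$. Then $M_\pm$ vanish below some $\Delta_\pm$ with $\Delta_++\Delta_-=E$. Raising $M_\pm$ to $x$ beyond $\Delta_\pm$, as in Eq. (13), gives

$$Q(u)\ge\tfrac12(\Delta_+^2+\Delta_-^2)\ge E^2/4\qquad(u>E).$$

Equation (12) then yields $D(\omega_2)\ge3E/4$ for every $\omega_2\ge E$. At most one quarter of the weight returns, and the example with $a=0$ attains this value.

## IV. DISCUSSION

### A. Comparison with the measurements

*1. The far-infrared step*

Homes *et al.* describe their phonon-subtracted spectra by a broadened step, [2] which in our notation is

$$1-s(\omega)=\frac{d}{1+\exp[(\omega-2\Delta_p)/\Gamma_p]}.$$

Here $d$ is the fractional depth, $2\Delta_p\approx280$ cm⁻¹ and $\Gamma_p\approx30$ cm⁻¹. They find that the edge moves little with temperature, so we use these values in the normal state at 70 K.

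We take $\epsilon_0=0$ and $\omega_1=800$ cm⁻¹, where their conductivity is temperature independent. Then

$$D(\omega_1)\approx280\,d\ \text{cm}^{-1},\qquad Q(\omega_1)\approx d\,\Big[\frac{(2\Delta_p)^2}{2}+\frac{\pi^2\Gamma_p^2}{6}\Big]\approx4.07\times10^4\,d\ \text{cm}^{-2},$$

and $b\approx3.9\times10^3$ cm⁻². By Eq. (9), the fraction regained above 800 cm⁻¹ is at most $0.182+0.018/d$.

For a gap that is at least half empty, this is less than 22%. Within the model, the remaining weight is absent from the tunneling conductivity at every frequency. It lowers the magnitude of the c-axis kinetic energy, and the full f-sum rule must be restored by transitions outside the tunneling Hamiltonian. [6,7]

*2. The mid-infrared band*

Yu *et al.* find that a weight $W\approx1.3\times10^4\ \Omega^{-1}$cm⁻² is removed below ≈ 700 cm⁻¹ and regained between that frequency and ≈ 3500 cm⁻¹. [3] Let $\bar\omega_-$ and $\bar\omega_+$ be the mean frequencies of the loss and the gain. If the change is referred to a flat background, Theorem 2 with $u=4000$ cm⁻¹ requires

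$$W(\bar\omega_+-\bar\omega_-)\le\sigma_0b .$$

At 100 K and $\epsilon_0=0$, Eq. (4) gives $b\approx7.9\times10^3$ cm⁻². For $\sigma_0$ as large as the optimally doped value of 200 $\Omega^{-1}$cm⁻¹, [2] the shift cannot exceed about 120 cm⁻¹. But if the depression does not deepen with increasing frequency, then $\bar\omega_-\le350$ cm⁻¹. The reported shift is then at least 350 cm⁻¹, and the width of the band suggests that it is much larger.

For a gap that is symmetric about its center, the conflict is stronger. Equation (5) gives $b<0.04$ cm⁻² for any $|\epsilon_0|\le700$ cm⁻¹, so essentially no upward shift at constant weight is allowed.

### B. What a recovery of the weight implies

The theorems make no distinction between pairing and a density wave. A simple example shows where the usual density-wave behavior comes from.

Let each plane have two nested branches, with Hamiltonian $\xi\tau_3+\Delta(\tau_1\cos\phi+\tau_2\sin\phi)$. Let tunneling randomize $\xi$ but preserve the branch. The $\xi$-integrated spectral matrix is $N(\epsilon)[1+(\Delta/\epsilon)(\tau_1\cos\phi+\tau_2\sin\phi)]$. At $T=0$ the trace over branches gives

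$$\omega s(\omega)=(N*N)(\omega)-c\,(F*F)(\omega),\qquad c=\langle\cos(\phi_1-\phi_2)\rangle .$$

Here $N=x/\sqrt{x^2-\Delta^2}$ and $F=\Delta/\sqrt{x^2-\Delta^2}$ on $x>\Delta$. Their Laplace transforms are $\Delta K_1(\Delta\tau)$ and $\Delta K_0(\Delta\tau)$, so

$$D(\infty)=\Delta\int_0^\infty\big[z^{-2}-K_1^2(z)+cK_0^2(z)\big]dz=(1+c)\,\frac{\pi^2\Delta}{4}.$$

We have used $\int_0^\infty K_0^2\,dz=\pi^2/4$ and $(zK_1^2-zK_0^2-1/z)'=z^{-2}-K_1^2-K_0^2$.

The parameter $c$ is the analog of the coherence parameter of Ioffe and Millis. [9] Independent planes have $c=0$, and they lose exactly as much weight as planes with a phase-disordered pairing gap. In this example, complete recovery requires the density waves to be locked in antiphase, with $c=-1$.

Interlayer correlation is thus one way to exceed the bounds. There are three others:

- The pseudogap may draw states in from high energy, so that Eq. (2) fails. Single-particle tunneling could test this.
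- The background may not be described by Eq. (1) with a flat gapless density of states. This applies to momentum-conserving tunneling between planes with structured spectral functions. [12,13]
- The measured conductivity may differ from the tunneling conductivity because of local fields in a bilayer compound. [19] The bounds should then be applied to the interbilayer conductivity extracted as in Ref. 4.

Our results do not choose among these possibilities. They also do not cover the superconducting state, and the optimal fractions of Theorem 3 are proved only at $T=0$.

## V. CONCLUSIONS

A loss of c-axis spectral weight was previously derived for propagators of the BCS form. For incoherent tunneling between independent planes, it follows for any pseudogap that moves states away from the Fermi level. At zero temperature at least two thirds of the missing weight never returns, and at least three quarters for a complete gap. Both fractions are optimal. At any temperature the first moment obeys Eq. (4), which can be tested on a finite spectral range.

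Within this description, the weight missing from the pseudogap of YBa₂Cu₃O₆₊ₓ cannot be hidden in a broad band of the same interlayer conductivity. Conversely, a complete recovery above the gap cannot be explained merely by replacing pairing with a density wave in each plane. It requires correlations between the planes, an inflow of states, or a different description of the interlayer transport.

## REFERENCES

1. C.C. Homes, T. Timusk, R. Liang, D.A. Bonn and W.N. Hardy, Phys. Rev. Lett. **71**, 1645 (1993).
2. C.C. Homes, T. Timusk, D.A. Bonn, R. Liang and W.N. Hardy, Physica C **254**, 265 (1995); cond-mat/9509128.
3. Li Yu *et al.*, Phys. Rev. Lett. **100**, 177004 (2008). The numbers quoted are from arXiv:0705.0111.
4. A. Dubroka *et al.*, Phys. Rev. Lett. **106**, 047006 (2011).
5. E. Uykur *et al.*, arXiv:1301.6436.
6. J.E. Hirsch, Physica C **199**, 305 (1992).
7. S. Chakravarty, Eur. Phys. J. B **5**, 337 (1998).
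8. D.N. Basov *et al.*, Science **283**, 49 (1999).
9. L.B. Ioffe and A.J. Millis, Science **285**, 1241 (1999); Phys. Rev. B **61**, 9077 (2000).
10. W. Kim and J.P. Carbotte, Phys. Rev. B **61**, R11886 (2000); cond-mat/0007492.
11. P. Prelovšek, A. Ramšak and I. Sega, Phys. Rev. Lett. **81**, 3745 (1998); T. Dahm, D. Manske and L. Tewordt, cond-mat/9909219.
12. M. Ferrero, O. Parcollet, A. Georges, G. Kotliar and D.N. Basov, Phys. Rev. B **82**, 054502 (2010); N. Lin, E. Gull and A.J. Millis, arXiv:1004.2999.
13. P.E.C. Ashby and J.P. Carbotte, arXiv:1302.3285.
14. J.R. Schrieffer, D.J. Scalapino and J.W. Wilkins, Phys. Rev. Lett. **10**, 336 (1963); P.J. Hirschfeld, S.M. Quinlan and D.J. Scalapino, Phys. Rev. B **55**, 12742 (1997).
15. R.C. Dynes, V. Narayanamurti and J.P. Garno, Phys. Rev. Lett. **41**, 1509 (1978).
16. P.A. Lee, T.M. Rice and P.W. Anderson, Phys. Rev. Lett. **31**, 462 (1973); M.V. Sadovskii, Sov. Phys. JETP **39**, 845 (1974).
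17. N. Trivedi and M. Randeria, Phys. Rev. Lett. **75**, 312 (1995).
18. M. Shaked and J.G. Shanthikumar, *Stochastic Orders* (Springer, New York, 2007).
19. D. van der Marel and A. Tsvetkov, Czech. J. Phys. **46**, 3165 (1996); D. Munzar *et al.*, Solid State Commun. **112**, 365 (1999).
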